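\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On all intermediate levels of nested occupancy scheme in random environment generated by stick-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K_n(j)$ be the number of occupied boxes in the $j$th level of the nested occupancy scheme with $n$ balls, the environment being generated by stick-breaking with a factor $W$. For a general $W$, a central limit theorem for $K_n(j_n)$ has been known in the range $j_n=o((\log n)^{1/2})$. We prove a functional central limit theorem in the whole intermediate range $j_n\to\infty$, $j_n=o(\log n)$, assuming only that $\log W$ has a finite positive variance. More generally, for a nondegenerate $W$, we show that all intermediate levels are asymptotically normal if and only if $\log W$ is in the domain of attraction of the normal law. We also find an explicit centering, confirm a conjecture of Iksanov, Marynych and Samoilenko, and obtain stable and heavy-tailed counterparts in the whole range. The limit theorems follow from a result for general environments.
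\end{abstract}

\section{Introduction}

In Karlin's occupancy scheme \cite{Karlin}, balls fall independently into infinitely many boxes with given probabilities. One may let these probabilities be random variables $P_r\ge0$ with $\sum_{r\ge1}P_r=1$, called the environment. A much studied example is the Bernoulli sieve \cite{Gnedin}, in which
\begin{equation}\label{BS}
P_r=W_1\cdots W_{r-1}(1-W_r),\quad r\in\mn,
\end{equation}
for independent copies $W_1,W_2,\ldots$ of a random variable $W$ with values in $(0,1)$.

The nested scheme, which goes back to Bertoin \cite{Bertoin}, repeats this construction inside every box. The boxes are the finite words $v$ over $\mn$, and the level of $v$ is its length $|v|$. Each $v$ carries an independent copy $(P_r(v))_{r\in\mn}$ of the environment. The weights are defined by $P(\varnothing)=1$ and $P(vr)=P(v)P_r(v)$, and $\F_l$ is the $\sigma$-algebra generated by the weights in the levels up to $l$. Given all the weights, $n$ balls descend independently from $\varnothing$, a ball in $v$ moving to $vr$ with probability $P_r(v)$. We write $K_n(j)$ for the number of boxes of level $j$ visited by at least one ball.

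Fixed levels were treated by Gnedin and Iksanov \cite{GI}, who showed that their fluctuations are inherited from the first level. In the levels of order $\log n$ the terminal value of the Biggins martingale appears, so that the whole tree matters; see \cite{Bertoin,IM}. Between these lie the {\it intermediate} levels, for which
\begin{equation}\label{range}
j_n\to\infty\quad\text{and}\quad j_n=o(\log n),\qquad n\to\infty.
\end{equation}
Buraczewski, Dovgay and Iksanov \cite{BDI} proved convergence of finite-dimensional distributions to a Gaussian process throughout \eqref{range} for a uniformly distributed $W$. For a general $W$ with nonlattice $\log W$, $\Var(\log W)\in(0,\infty)$ and $\me|\log(1-W)|<\infty$ they reached $j_n=o((\log n)^{1/3})$. Iksanov, Marynych and Samoilenko \cite{IMS} removed the nonlattice assumption and reached $j_n=o((\log n)^{1/2})$, which to our knowledge is the widest range known. Beyond it they conjectured a law of large numbers with infinitely many phase transitions. Infinite variance was studied in \cite{IMR}, and infinite mean in \cite{BI}, in both cases for levels below a power of $\log n$ and under additional assumptions. More is known about the mean number of boxes of weight at least $1/n$. Its first-order asymptotics was found in \cite{Bohun} for $j_n=o((\log n)^{2/3})$, and in \cite{BIM} by the saddle point method under a Cram\'er-type condition.

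Here we cover the whole range \eqref{range} and determine exactly when the limit is normal. The proofs in \cite{BDI,IMS} compare the mean number of large boxes with a power function, and this comparison breaks down at $j_n\asymp(\log n)^{1/2}$. We use instead an exponential change of measure with a parameter $s\asymp j_n/\log n$, as was done for the means in \cite{BIM}. We combine it with conditioning on the first levels, as is customary for fixed $s$ \cite{Biggins,Bertoin,IM}. The gain comes from the fact that $\me\sum_rP_r^s\to\infty$ as $s\to0$. Because of this, rough estimates suffice to show that all levels after the first contribute less than the first. The phase transitions are then seen to affect the mean only.

\section{Main results}

In this section the environment is given by \eqref{BS}. Put $\xi:=|\log W|$, $\eta:=|\log(1-W)|$, $\mu:=\me\xi$ and $\sigma^2:=\Var\xi$. For processes indexed by $u>0$, the symbol $\Rightarrow$ means weak convergence in the $J_1$-topology on $D(0,\infty)$. All such limits below are continuous, so the convergence is locally uniform.

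\begin{thm}\label{main}
Assume that $\sigma^2\in(0,\infty)$ and that the positive numbers $j_n$ satisfy \eqref{range}. Then, as $n\to\infty$,
\begin{equation}\label{clt}
\bigg(\Big(\frac{\mu\log n}{\sigma^2j_n}\Big)^{1/2}\Big(\frac{K_n(\lfloor j_nu\rfloor)}{\me K_n(\lfloor j_nu\rfloor)}-1\Big)\bigg)_{u>0}~\Rightarrow~\Big(u\int_{[0,\infty)}e^{-uy}\dd B(y)\Big)_{u>0},
\end{equation}
where $B$ is a standard Brownian motion.
\end{thm}

\begin{rem}
No condition is imposed on $\eta$, and $\xi$ may be lattice. The condition $j_n=o(\log n)$ is necessary for \eqref{clt}: without it the left-hand side is bounded from below along a subsequence.
\end{rem}

Next we make the centering explicit. Put
$$\ph(s):=\me\sum_{r\ge1}P_r^s=\frac{\me(1-W)^s}{1-\me W^s},\qquad \Lambda_n(k):=\inf_{s>0}n^s\ph(s)^k,\qquad \kappa_n(k):=\frac{k^ke^{-k}}{k!}\Lambda_n(k).$$
When $\mu<\infty$, let $\xi^\ast$ have the density $\mu^{-1}\mmp\{\xi>x\}$, $x>0$, and put
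$$\delta(s):=s+\me\min(s\eta,1)^2+\me\min(s\xi^\ast,1)^2,$$
which vanishes as $s\to0$. Finally, let $\rho_k(n):=\#\{v:|v|=k,\ P(v)\ge1/n\}$.

\begin{thm}\label{mean}
Assume that $\mu<\infty$ and that the integers $k=k_n$ satisfy \eqref{range}. Then
$$\me K_n(k)=\kappa_n(k)\big(1+O(\delta(k/\log n))\big)\quad\text{and}\quad \me\rho_k(n)=\me K_n(k)\big(1+O(k/\log n)\big).$$
Consequently, $\me K_n(\lfloor j_nu\rfloor)$ in \eqref{clt} may always be replaced with $\me\rho_{\lfloor j_nu\rfloor}(n)$. It may be replaced with $\kappa_n(\lfloor j_nu\rfloor)$ provided that $\mmp\{\eta>x\}=o(x^{-1/2})$ as $x\to\infty$.
\end{thm}

\begin{cor}\label{conj}
Let $W$ be nondegenerate and $\me\xi^r+\me\eta^{r-1}<\infty$ for an integer $r\ge2$. There are constants $\gamma_2,\ldots,\gamma_{r-1}$ such that, for integers $k=k_n$ satisfying \eqref{range},
\begin{equation}\label{expan}
\kappa_n(k)=\frac{(\log n)^k}{k!\,\mu^k}\exp\bigg(\sum_{i=2}^{r-1}\frac{\gamma_ik^i}{(\log n)^{i-1}}+O\Big(\frac{k^r}{(\log n)^{r-1}}\Big)\bigg),
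\end{equation}
and $K_n(k)/\kappa_n(k)\to1$ in probability. If $r\ge3$, then $\gamma_2=\me\xi^2/(2\mu)-\me\eta$.
\end{cor}

For $k=o((\log n)^{1-1/r})$ the error term in \eqref{expan} vanishes, and we obtain the law of large numbers conjectured in the introduction of \cite{IMS}. The case $r=2$, combined with Theorems \ref{main} and \ref{mean}, gives back the central limit theorems for a general $W$ in \cite{BDI,IMS}. For a uniform $W$ we have $\ph(s)=1/s$ and $\kappa_n(k)=(\log n)^k/k!$, which gives back the main theorem of \cite{BDI}.

We turn to variances that may be infinite. Let $S_m$ be the sum of $m$ independent copies of $\xi$.

\begin{thm}\label{stable}
Assume \eqref{range} and put $\tau_n:=(\log n)/j_n$.

\noindent(a) Let $\xi$ be in the domain of attraction of an $\alpha$-stable law, $\alpha\in(1,2]$. Choose a nondecreasing function $d$, regularly varying of index $1/\alpha$, such that $(\mu m-S_m)/d(m)$ converges in distribution to $L(1)$, where $L$ is a nondegenerate centered $\alpha$-stable L\'evy process. Then
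$$\bigg(\frac{\mu^{1/\alpha}\tau_n}{d(\tau_n)}\Big(\frac{K_n(\lfloor j_nu\rfloor)}{\me K_n(\lfloor j_nu\rfloor)}-1\Big)\bigg)_{u>0}~\Rightarrow~\Big(u\int_{[0,\infty)}e^{-uy}\dd L(y)\Big)_{u>0}.$$

\noindent(b) Let $\mmp\{\xi>x\}$ be regularly varying of index $-\alpha$, $\alpha\in(0,1)$, and let $I$ be the inverse of the subordinator with Laplace exponent $\lambda\mapsto\lambda^\alpha$. Then
$$\bigg(\frac{K_n(\lfloor j_nu\rfloor)}{\me K_n(\lfloor j_nu\rfloor)}\bigg)_{u>0}~\Rightarrow~\Big((\alpha u)^\alpha\int_{[0,\infty)}e^{-\alpha uy}\dd I(y)\Big)_{u>0}.$$
\end{thm}

The limit processes are those found in \cite{IMR,BI} in narrower ranges. We do not find the limits for tails of index $-1$ or for slowly varying tails. The next criterion, however, applies to all nondegenerate laws. For criteria concerning the first level see \cite{GINR}.

\begin{thm}\label{iff}
For a nondegenerate $W$ the following are equivalent.

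\noindent(i) For every integer sequence $(j_n)$ satisfying \eqref{range} there are $a_n>0$ and $b_n\in\mr$ such that $(K_n(j_n)-b_n)/a_n$ converges in distribution to the standard normal law.

\noindent(ii) $\xi$ is in the domain of attraction of the normal law, that is, $y^2\mmp\{\xi>y\}=o(\me\xi^2\1_{\{\xi\le y\}})$ as $y\to\infty$.
\end{thm}

\section{Limit theorems for a branching random walk}

Now let the environment be arbitrary. The positions $T(v):=-\log P(v)$ form a branching random walk. For $y\in\mr$ put
$$N_l(y):=\#\{v:|v|=l,\ T(v)\le y\},\qquad V_l(y):=\me N_l(y),\qquad N:=N_1,\qquad V:=V_1.$$
Then $V_l$ is the $l$-fold Lebesgue--Stieltjes convolution of $V$, and $\ph(s):=\me\sum_rP_r^s=\int_{[0,\infty)}e^{-sy}\dd V(y)$. We use three conditions, similar in spirit to those used for fixed levels in \cite{GI}.
\begin{itemize}
\item[(A)] $V$ is regularly varying at $\infty$ of index $\omega>0$.
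\item[(B)] For a nondecreasing regularly varying function $c$ with $c(x)\to\infty$ and $c(x)=O(V(x))$,
$$\me\sup_{y\le x}|N(y)-V(y)|=O(c(x))\quad\text{and}\quad\Var N(x)=o(c(x)^3),\qquad x\to\infty.$$
\item[(C)] The processes $X_x(y):=(N(xy)-V(xy))/c(x)$, $y\ge0$, converge weakly as $x\to\infty$ to a process $X$ in the $M_1$-topology on $D[0,\infty)$. (Convergence in the $J_1$-topology is sufficient.)
\end{itemize}

\begin{thm}\label{general}
Assume (A), (B), (C) and \eqref{range}, and put $\tau_n:=(\log n)/j_n$. Then
$$\bigg(\frac{V(\tau_n)}{c(\tau_n)}\Big(\frac{K_n(\lfloor j_nu\rfloor)}{\me K_n(\lfloor j_nu\rfloor)}-1\Big)\bigg)_{u>0}~\Rightarrow~\bigg(\frac{(\omega u)^{\omega+1}}{\Gamma(1+\omega)}\int_0^\infty e^{-\omega uy}X(y)\dd y\bigg)_{u>0}.$$
\end{thm}

\begin{assertion}\label{prw}
In the setting of Theorem \ref{stable}(a), conditions (A), (B), (C) hold with $V(x)\sim x/\mu$, $c=\mu^{-1-1/\alpha}d$ and $X=L$. In the setting of Theorem \ref{stable}(b), they hold with $\omega=\alpha$, $c=V$ and $X(y)=\Gamma(1+\alpha)I(y)-y^\alpha$.
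\end{assertion}

Functional limit theorems for $N$ under \eqref{BS} can be found in \cite{AIM}, where a moment condition on $\eta$ is imposed, and in \cite{IK} under optimal moment conditions. Since we also need (B), we give a full proof.

Section \ref{aux} collects the estimates that we need. Theorem \ref{general} and Proposition \ref{prw} are proved in Section \ref{sec:gen}, and the main results in Section \ref{sec:main}.

\section{Auxiliary tools}\label{aux}

\subsection{Results}

From now on $t:=\log n$, and $C$ denotes positive constants whose values may change. Let $\En$ be the maximum of $n$ independent standard exponential variables. The family $(\En-t)_{n\ge2}$ is bounded in $L^2$, and
\begin{equation}\label{En}
\me e^{z\En}=\prod_{i=1}^n(1-z/i)^{-1},\quad {\rm Re}\,z<1;\qquad n^s\le\me e^{s\En}\le Cn^s,\quad s\in[0,1/2].
\end{equation}
Put $f_m(y):=\me V_m(\En-y)$, a continuous nonincreasing function. Since $f_0(-\log p)=1-(1-p)^n$ for $p\in(0,1]$, the branching property gives
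\begin{equation}\label{cond}
\me(K_n(k)|\F_l)=\int_{[0,\infty)}f_{k-l}(y)\dd N_l(y),\quad 0\le l\le k;\qquad \me K_n(k)=f_k(0).
\end{equation}
Given $\F_k$, the indicators of occupancy of distinct boxes of level $k$ are negatively correlated, because $(1-p-p')^n\le(1-p)^n(1-p')^n$. Hence
\begin{equation}\label{sampling}
\me\big(K_n(k)-\me(K_n(k)|\F_k)\big)^2\le\me K_n(k).
\end{equation}

Let $\zeta_s/s$ have the distribution $e^{-sy}\dd V(y)/\ph(s)$, so that $\me\zeta_s=-s\ph'(s)/\ph(s)$. We work in one of two situations.
\begin{itemize}
\item[(I)] Condition (A) holds, $s\in(0,s_0]$ for a small $s_0<1/2$, and $s\to0$ in limit relations.
\item[(II)] $\ph$ is finite on $(0,\infty)$, the measure $\dd V$ is not concentrated on any shifted lattice, and $s\in(0,1/2)$ is fixed.
\end{itemize}
In situation (I), Karamata's theorem \cite[Theorem 1.7.1]{BGT} gives $\ph(s)\sim\Gamma(1+\omega)V(1/s)$.

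The first lemma is a local limit theorem proved by Stone's method \cite{Stone}. It is close to Theorem 1 of \cite{BIM}, but requires no Cram\'er-type condition.

\begin{lemma}\label{llt}
In both situations
$$V_m(x)\le C(m+1)^{-1/2}e^{sx}\ph(s)^m,\quad m\ge0,\ x\in\mr,$$
where in (I) the constant does not depend on $s$. If $m\to\infty$ and $sx-m\me\zeta_s$ stays bounded, then $V_m(x)\sim(2\pi m\Var\zeta_s)^{-1/2}e^{sx}\ph(s)^m$. In (I), $\me\zeta_s\to\omega$ and $\Var\zeta_s\to\omega$.
\end{lemma}

In situation (I), for $k=o(t)$, the convex function $s\mapsto st+k\log\ph(s)$ attains its minimum at the point $s_k$ determined by
\begin{equation}\label{saddle}
k\,\me\zeta_{s_k}=s_kt,\qquad\text{and}\qquad s_k\sim\omega k/t.
\end{equation}

\begin{lemma}\label{kernel}
In either situation, let $n,k\to\infty$ so that $k\me\zeta_s-st$ stays bounded. Then
\begin{equation}\label{order}
\me K_n(k)\asymp k^{-1/2}n^s\ph(s)^k,
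\end{equation}
\begin{equation}\label{upper}
f_{k-l}(y)/f_k(0)\le C(l+1)^{1/2}e^{-sy}\ph(s)^{-l},\quad 0\le l\le k,\ y\ge0,
\end{equation}
and, for fixed $l$ and any convergent sequence $y_n\to y$,
\begin{equation}\label{ratio}
\ph(s)^lf_{k-l}(y_n/s)/f_k(0)\to e^{-y}.
\end{equation}
\end{lemma}

The next lemma bounds the randomness added by the level $l+1$. Put $\Delta_l:=N_{l+1}-N_l\ast V$.

\begin{lemma}\label{delta}
Under (A) and (B) there is a function $\eps(\gamma)\to0$, $\gamma\to0$, such that for all small $\gamma>0$ and all $l\ge1$
$$\me\sup_{y\ge0}e^{-\gamma y}|\Delta_l(y)|\le\eps(\gamma)c(1/\gamma)\ph(\gamma)^{(2l+1)/3}.$$
\end{lemma}

The last lemma is needed only for Theorem \ref{iff}. It is a weak form of results in \cite{Bertoin,IM}, and we include the short proof.

\begin{lemma}\label{late}
Assume \eqref{BS} and (II). The martingale $Y_l(s):=\ph(s)^{-l}\sum_{|v|=l}P(v)^s$ converges in $L^2$ to a limit $Y(s)$. If $n=\lfloor\exp(-k\ph'(s)/\ph(s))\rfloor$, then $K_n(k)/\me K_n(k)\to Y(s)$ in probability as $k\to\infty$.
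\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{llt}]
In (I), $\me e^{\lambda\zeta_s}=\ph((1-\lambda)s)/\ph(s)\to(1-\lambda)^{-\omega}$ for $\lambda<1$. Thus $\zeta_s$ converges, with all moments, to a gamma variable with shape parameter $\omega$.

Let $\chi_s$ be the characteristic function of $\zeta_s-\me\zeta_s$. In both situations, for every $A>0$ there is $c_A>0$ such that $|\chi_s(\theta)|\le e^{-c_A\theta^2}$ for $|\theta|\le A$ (in (I), for small enough $s$). Near zero this follows from Taylor's formula, the third moments being bounded. Away from zero it holds because $|\chi_s(\theta)|\to(1+\theta^2)^{-\omega/2}$ locally uniformly in (I), and because $|\chi_s(\theta)|<1$ in (II). Taylor's formula also gives $\chi_s(\theta m^{-1/2})^m-\exp(-\theta^2\Var\zeta_s/2)\to0$.

Let $\Sigma_m$ be the sum of $m$ independent copies of $\zeta_s$. If $g$ is continuous and integrable and its Fourier transform $\hat g$ has compact support, then
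\begin{equation}\label{four}
\me g(x-\Sigma_m)=\frac1{2\pi}\int_\mr\hat g(\theta)e^{-\ii\theta(x-m\me\zeta_s)}\chi_s(\theta)^m\dd\theta.
\end{equation}
Taking the Fej\'er density $g(y)=(1-\cos y)/(\pi y^2)$ we obtain $\sup_x\mmp\{\Sigma_m\in[x,x+1]\}\le Cm^{-1/2}$. Therefore, for every measurable $g$,
\begin{equation}\label{wiener}
|\me g(x-\Sigma_m)|\le Cm^{-1/2}\|g\|,\qquad\text{where}\quad\|g\|:=\sum_{i\in\mathbb{Z}}\sup_{[i,i+1]}|g|.
\end{equation}
If $x-m\me\zeta_s$ stays bounded, dominated convergence in \eqref{four} yields
$$(2\pi m\Var\zeta_s)^{1/2}\,\me g(x-\Sigma_m)\to\int_\mr g(y)\dd y.$$
By \eqref{wiener} this extends to all continuous $g$ with $\|g\|<\infty$, since such a $g$ is the $\|\cdot\|$-limit of its convolutions with rescaled Fej\'er densities. It then extends to $g_0(y):=e^{-y}\1_{\{y\ge0\}}$, which lies between two such functions with arbitrarily close integrals. Both claims now follow from the identity $V_m(x)=e^{sx}\ph(s)^m\me g_0(sx-\Sigma_m)$. The case $m=0$ is trivial.
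\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Lemma \ref{llt} and \eqref{En} give $f_m(y)\le C(m+1)^{-1/2}n^se^{-sy}\ph(s)^m$. Further, $\En-t$ is tight, and $e^{s(\En-t)}$ is uniformly integrable by \eqref{En}. So both parts of Lemma \ref{llt}, applied with $x=\En-y_n/s$, yield
$$f_{k-l}(y_n/s)\sim(2\pi k\Var\zeta_s)^{-1/2}e^{-y}\ph(s)^{k-l}\me e^{s\En}.$$
This proves \eqref{order} and \eqref{ratio}. For \eqref{upper}, note that $k\le(l+1)(k-l+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{delta}]
We begin with a quantitative Glivenko--Cantelli argument. Let $Z$ be a nonnegative, nondecreasing and right-continuous process on $[0,x]$, with mean $z(y)$ and $\Var Z(y)\le b$ for all $y$. We claim that
\begin{equation}\label{GC}
\me\sup_{y\le x}|Z(y)-z(y)|\le3(z(x)b)^{1/3}+2b^{1/2}.
\end{equation}
We may assume $z(x)b>0$. For $p\in\mn$ put $y_i:=\inf\{y\ge0:z(y)\ge iz(x)/p\}$, $0\le i\le p$. The function $z$ varies by at most $z(x)/p$ on $[y_i,y_{i+1})$ and is constant on $[y_p,x]$. By monotonicity, the supremum is at most $z(x)/p$ plus the maximum of $|Z-z|$ over the $2p+1$ arguments $y_i$ and $y_i-$. Its mean is thus at most $z(x)/p+((2p+1)b)^{1/2}$. The choice $p=\lceil(z(x)^2/b)^{1/3}\rceil$ gives \eqref{GC}.

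Put $b(x):=\sup_{y\le x}\Var N(y)$. By (B), $b(x)\le\eps^3c(x)^3$ for $x\ge1/\gamma$, where $\eps=\eps(\gamma)\to0$. Given $\F_l$, the process $N_{l+1}$ is a sum of independent shifted copies of $N$. On $[0,x]$ its conditional mean $N_l\ast V$ is at most $N_l(x)V(x)$, and its conditional variance is at most $N_l(x)b(x)$. By \eqref{GC} and Jensen's inequality,
$$\me\sup_{y\le x}|\Delta_l(y)|\le3(V(x)b(x))^{1/3}V_l(x)^{2/3}+2(b(x)V_l(x))^{1/2}.$$
Take $x=i/\gamma$, $i\in\mn$. Then $V_l(x)\le e^i\ph(\gamma)^l$. By Potter's bound, $V(x)\le Ci^p\ph(\gamma)$ and $c(x)\le Ci^pc(1/\gamma)$ for some $p>0$. Also $c(1/\gamma)\le C\ph(\gamma)$. So the right-hand side is at most
$$Ci^{2p}e^{2i/3}\,\eps\,c(1/\gamma)\big(\ph(\gamma)^{(2l+1)/3}+\ph(\gamma)^{(l+1)/2}\big).$$
Here $\ph(\gamma)\ge1$ and $(l+1)/2\le(2l+1)/3$. Since $e^{-\gamma y}\le e^{1-i}$ on $[(i-1)/\gamma,i/\gamma]$, it remains to multiply by $e^{1-i}$ and sum over $i$.
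\end{proof}

\begin{proof}[Proof of Lemma \ref{late}]
The sum $\sum_rP_r^s\le\sum_{i\ge0}(W_1\cdots W_i)^s$ is in $L^2$ by Minkowski's inequality. Also $\varrho:=\ph(2s)/\ph(s)^2<1$, because $\ph$ decreases and $\ph(s)>\ph(1)=1$. If $0\le g(y)\le e^{-sy}$, then
$$\me\Var\Big(\sum_{|v|=l+1}g(T(v))\,\Big|\,\F_l\Big)\le\me\Big(\sum_rP_r^s\Big)^2\,\me\sum_{|v|=l}P(v)^{2s}=C\ph(2s)^l.$$
Hence $\me(Y_{l+1}(s)-Y_l(s))^2\le C\varrho^l$. In view of \eqref{cond} and \eqref{upper}, the corresponding increment of the martingale $\me(K_n(k)|\F_l)/\me K_n(k)$, $0\le l\le k$, has second moment at most $C(l+2)\varrho^l$. For fixed $l$, the latter martingale converges a.s.\ to $Y_l(s)$ as $k\to\infty$, by \eqref{upper}, \eqref{ratio} and dominated convergence. We conclude with \eqref{sampling}, since $\me K_n(k)\to\infty$ by \eqref{order}.
\end{proof}

\section{Proofs of Theorem \ref{general} and Proposition \ref{prw}}\label{sec:gen}

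\begin{proof}[Proof of Theorem \ref{general}]
Fix $0<u_0<u_1$ and write $j=j_n$, $\tau=\tau_n$. It suffices to prove weak convergence with respect to the uniform metric on $[u_0,u_1]$. Below, $k$ runs over the integers $\lfloor ju\rfloor$ with $u\in[u_0,u_1]$. We apply Lemma \ref{kernel} with $s=s_k$. As that lemma holds along arbitrary sequences, its estimates are uniform in $k$.

Put $\lambda:=\omega u_0/2$, $\gamma:=\lambda/(2\tau)$ and $\ph_\ast:=\min_k\ph(s_k)$. By \eqref{saddle}, for large $n$,
$$s_k\ge2\gamma\quad\text{and}\quad\ph_\ast\asymp\ph(s_k)\asymp\ph(\gamma)\asymp V(\tau)\to\infty.$$
Using \eqref{cond} and integration by parts we decompose
\begin{equation}\label{decomp}
K_n(k)-\me K_n(k)=\big(K_n(k)-\me(K_n(k)|\F_k)\big)+\sum_{l=0}^{k-1}\int_{[0,\infty)}\Delta_l(y)\dd(-f_{k-l-1}(y)).
\end{equation}

\noindent{\sc Step 1: the sampling.} By \eqref{sampling} and \eqref{order},
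$$\me\max_k\frac{|K_n(k)-\me(K_n(k)|\F_k)|}{\me K_n(k)}\le\sum_k(\me K_n(k))^{-1/2}\le Cj^{5/4}\ph_\ast^{-\lfloor ju_0\rfloor/2}=o\Big(\frac1{V(\tau)}\Big).$$

\noindent{\sc Step 2: the terms with $l\ge1$.} Put $D_l:=\sup_{y\ge0}e^{-\gamma y}|\Delta_l(y)|$. By \eqref{upper} and $s_k\ge2\gamma$, the absolute value of the $l$th integral in \eqref{decomp} is at most
$$D_l\Big(f_{k-l-1}(0)+\gamma\int_0^\infty e^{\gamma y}f_{k-l-1}(y)\dd y\Big)\le CD_l(l+2)^{1/2}\ph_\ast^{-l-1}\me K_n(k).$$
After division by $\me K_n(k)$ this bound does not depend on $k$. By Lemma \ref{delta},
$$\sum_{l\ge1}(l+2)^{1/2}\ph_\ast^{-l-1}\me D_l\le\eps(\gamma)c(1/\gamma)\frac{\ph(\gamma)}{\ph_\ast^2}\sum_{l\ge1}(l+2)^{1/2}\Big(\frac{\ph(\gamma)^{2/3}}{\ph_\ast}\Big)^{l-1}=o\Big(\frac{c(\tau)}{V(\tau)}\Big).$$

\noindent{\sc Step 3: the term with $l=0$.} We have $\Delta_0=N-V$. Multiplied by $V(\tau)/(c(\tau)\me K_n(k))$, this term becomes $\int X_\tau\dd\pi_{n,u}$, where the atomless measure $\pi_{n,u}$ on $[0,\infty)$ is defined by
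$$\pi_{n,u}((y,\infty)):=V(\tau)f_{k-1}(\tau y)/f_k(0),\qquad k=\lfloor ju\rfloor.$$
By \eqref{upper}, $\pi_{n,u}((y,\infty))\le Ce^{-\lambda y}$. If $u_n\to u$ and $k=\lfloor ju_n\rfloor$, then $s_k\tau\to\omega u$ and $V(\tau)/\ph(s_k)\to(\omega u)^\omega/\Gamma(1+\omega)$. So, by \eqref{ratio}, $\pi_{n,u_n}$ converges weakly to
$$\pi_u(\dd y):=\frac{(\omega u)^{\omega+1}}{\Gamma(1+\omega)}e^{-\omega uy}\dd y.$$

By (C) and Skorokhod's theorem we may assume that $X_\tau\to X$ a.s.\ in the $M_1$-topology. Then the $X_\tau$ are locally uniformly bounded, and $X_\tau(y_n)\to X(y)$ whenever $y_n\to y>0$ and $X$ is continuous at $y$; see \cite[Section 12.5]{Whitt}. The discontinuities of $X$ form a $\pi_u$-null set. The extended continuous mapping theorem gives, for each $A\in\mn$,
$$\int_{[0,A]}X_\tau\dd\pi_{n,u_n}\to\int_{[0,A]}X\dd\pi_u\quad\text{whenever }u_n\to u.$$
Thus the convergence is a.s.\ uniform on $[u_0,u_1]$. Finally, (B) and Potter's bound give $\me\sup_{y\le i}|X_\tau(y)|\le Ci^p$ for $i\in\mn$, whence
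$$\me\sup_{u\in[u_0,u_1]}\int_{(A,\infty)}|X_\tau|\dd\pi_{n,u}\le C\sum_{i\ge A}e^{-\lambda i}(i+1)^p.$$
This vanishes as $A\to\infty$, uniformly in $n$. By Fatou's lemma the same bound holds for $X$ and $\pi_u$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prw}]
Let $(\xi_i,\eta_i):=(|\log W_i|,|\log(1-W_i)|)$ and $S_i:=\xi_1+\ldots+\xi_i$, so that $T(i)=S_{i-1}+\eta_i$. Put $\nu(y):=\#\{i\ge0:S_i\le y\}$, $U:=\me\nu$ and $G(y):=\mmp\{\eta\le y\}$. Then $V=U\ast G$. The increment $\nu(y+h)-\nu(y)$ is stochastically dominated by $\nu(h)$, and $\nu(1)$ has all moments. Hence
\begin{equation}\label{incr}
U(y+h)-U(y)\le U(h),\qquad\me(\nu(y+h)-\nu(y))^4\le C(1+h)^4,\qquad y\in\mr,\ h\ge0.
\end{equation}
In both settings $U$ is regularly varying, and $V\sim U$ by dominated convergence.

\smallskip\noindent{\sc Setting (b).} It is known that $U(x)\sim1/(\Gamma(1+\alpha)\Gamma(1-\alpha)\mmp\{\xi>x\})$ and that the finite-dimensional distributions of $\nu(x\,\cdot)/U(x)$ converge to those of $\Gamma(1+\alpha)I$; see \cite[Section 8.6]{BGT} and \cite{MS}. Since $N\le\nu$ and $V\sim U$, the same is true of $N(x\,\cdot)/V(x)$. These processes are monotone and their limit is continuous, so they converge in the $J_1$-topology. This gives (C). Condition (B) follows from $\sup_{y\le x}|N(y)-V(y)|\le N(x)+V(x)$ and $\me\nu(x)^2\le2U(x)^2$.

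\smallskip\noindent{\sc Setting (a).} We use the standard facts \cite[Section XVII.5]{Feller} that $\me\xi^\beta<\infty$ for $\beta<\alpha$ and
$$x\me\xi^2\1_{\{\xi\le d(x)\}}=O(d(x)^2),\qquad x\me\xi\1_{\{\xi>d(x)\}}=O(d(x)),\qquad x^{1/2}=O(d(x)).$$
Also, $((\nu(xy)-xy/\mu)/c(x))_{y\ge0}$ converges weakly to $L$ in the $M_1$-topology \cite[Section 7.3]{Whitt}. Choose $\beta\in(1,\alpha)$ with $2-\beta<1/\alpha$ and $3-\beta<3/\alpha$. This is possible because $(\alpha-1)^2>0$ and $\alpha^2-3\alpha+3>0$.

{\it The renewal process.} By Wald's identity,
\begin{equation}\label{r1}
0\le\mu U(y)-y=\int_{[0,y]}\me(\xi-y+z)^+\dd U(z)\le U(1)\sum_{i=0}^{\lfloor y\rfloor}\me(\xi-i)^+=O(y^{2-\beta})=o(d(y)).
\end{equation}
Next, $\sup_{0\le y\le x}|\mu\nu(y)-y|\le\mu+\max_{i\le\nu(x)}|S_i-\mu i|$. Split the steps at the level $d(x)$. Doob's inequality and Wald's identities give
\begin{equation}\label{r2}
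\me\sup_{0\le y\le x}|\mu\nu(y)-y|\le\mu+2\big(U(x)\me\xi^2\1_{\{\xi\le d(x)\}}\big)^{1/2}+2U(x)\me\xi\1_{\{\xi>d(x)\}}=O(d(x)).
\end{equation}
For $0\le y\le x$, the variable $\nu(y)$ does not change if the steps are replaced with $\tilde\xi_i:=\min(\xi_i,x+1)$. Let $\tilde S$ be the resulting walk. Both $\tilde S_{\nu(y)}-\nu(y)\me\tilde\xi_1$ and $\tilde S_{\nu(y)}-y$ have second moments at most $U(x)\me\tilde\xi_1^2$. Therefore
\begin{equation}\label{r3}
\sup_{y\le x}\Var\nu(y)=O(x^{3-\beta})=o(d(x)^3).
\end{equation}

{\it The perturbation.} The process
$$M(y):=N(y)-(\nu\ast G)(y)=\sum_{i\ge1}\big(\1_{\{S_{i-1}+\eta_i\le y\}}-G(y-S_{i-1})\big)$$
is, for each $y$, a sum of martingale differences. Hence
\begin{equation}\label{r4}
\me M(y)^2\le\int_{[0,y]}(1-G(y-z))\dd U(z)\le U(1)\sum_{i=0}^{\lfloor y\rfloor}(1-G(i))=o(y).
\end{equation}
The differences that make up $M(y+h)-M(y)$ are bounded by $1$. Their conditional variances add up to at most $H:=(\nu\ast G)(y+h)-(\nu\ast G)(y)$, and $\me H^4\le C(1+h)^4$ by \eqref{incr}. Rosenthal's inequality \cite[Theorem 2.12]{HH} yields
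$$\me(M(y+h)-M(y))^4\le C(\me H^2+\me H)\le C(1+h)^2.$$
By monotonicity of $N$ and $\nu\ast G$, the oscillation of $M$ on $[y,y+1]$ is at most $|M(y+1)-M(y)|+2H$ (with $h=1$), so it has a bounded fourth moment. Fix $q\in\mn$. Every integer in $[0,2^p]$ is reached from a multiple of $2^{p-q}$ by at most one dyadic step of each length $2^i$, $i<p-q$. Consequently,
$$\me\sup_{y\le2^p}|M(y)|\le\sum_{r=0}^{2^q}\me|M(r2^{p-q})|+C\sum_{0\le i<p-q}(2^{p-i}4^i)^{1/4}+C2^{p/4}\le o(2^{p/2})+C2^{p/2-q/4}$$
as $p\to\infty$. Since $q$ is arbitrary, $\me\sup_{y\le x}|M(y)|=o(x^{1/2})$.

{\it Conclusion.} With $Z:=\nu-U$ we have $N-V=M+Z\ast G$. For fixed $z\ge0$, \eqref{incr} gives
$$\me\sup_{y\le x}|Z(y)-Z(y-z)|\le U(z)+\me\max_{1\le i\le x+1}(\nu(i)-\nu(i-1-z))=O(x^{1/4}).$$
By \eqref{r1} and \eqref{r2} the left-hand side is also $O(d(x))$ uniformly in $z$. Integrating against $\dd G(z)$ and using dominated convergence we get $\me\sup_{y\le x}|(Z\ast G)(y)-Z(y)|=o(d(x))$. Altogether,
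$$\me\sup_{0\le y\le x}|N(y)-V(y)-(\nu(y)-y/\mu)|=o(d(x)).$$
This proves (C) and, by \eqref{r2}, the first part of (B). The second part follows from \eqref{r3}, \eqref{r4} and $\Var N(x)\le2\me M(x)^2+2\sup_{y\le x}\Var\nu(y)$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

Theorem \ref{stable} follows from Theorem \ref{general} and Proposition \ref{prw} after integration by parts. Theorem \ref{main} is the case $\alpha=2$, $d(x)=\sigma x^{1/2}$, $L=B$ of Theorem \ref{stable}(a).

\begin{proof}[Proof of Theorem \ref{mean}]
Condition (A) holds with $\omega=1$. Put $s:=s_k\sim k/t$, so that $\Lambda:=\Lambda_n(k)=n^s\ph(s)^k$ and $\delta:=\delta(s)\asymp\delta(k/t)$. Write $z=s+\ii\theta$ and $\theta=sw$. We have $\int_\mr e^{zy}f_0(y)\dd y=\me e^{z\En}/z$, and $|\me e^{z\En}|\le Cn^s/(1+|\theta|)$ by \eqref{En}. Fourier inversion, followed by integration against $\dd V_k$, gives
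\begin{equation}\label{inv}
\me K_n(k)=\frac1{2\pi}\int_\mr\ph(z)^k\,\me e^{z\En}\,\frac{\dd\theta}{z}.
\end{equation}

Since $1-\me e^{-z\xi}=\mu z\me e^{-z\xi^\ast}$, we can write
$$\ph(z)=\frac{e^{\psi(z)}}{\mu z},\qquad\psi(z):=\log\me e^{-z\eta}-\log\me e^{-z\xi^\ast}.$$
Choose $\theta_0\in(0,1/4)$ so that, for ${\rm Re}\,z\ge0$ and $|z|\le2\theta_0$, both transforms are within $1/2$ of $1$ and $|\psi(z)|\le1/20$. For $|\theta|\le\theta_0$ and large $n$,
$$|\psi''(z)|\le C\big(\me\eta^2e^{-s\eta}+\me(\xi^\ast)^2e^{-s\xi^\ast}\big)\le C\delta/s^2.$$
Thus $R(w):=\psi(z)-\psi(s)-\ii sw\psi'(s)$ satisfies
\begin{equation}\label{R}
|R(w)|\le C\delta w^2,\qquad{\rm Re}\,R(w)\le\min(C\delta w^2,1/10)\le\tfrac14\log(1+w^2).
\end{equation}

{\it The range $|\theta|\le\theta_0$.} Here $\me e^{z\En}=n^z(1+O(|z|))$ by \eqref{En}, and \eqref{saddle} reads $st=k-ks\psi'(s)$. So the integrand in \eqref{inv}, including the differential, equals
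$$\Lambda(1+\ii w)^{-k-1}e^{\ii kw}e^{kR(w)}\big(1+O(s|1+\ii w|)\big)\dd w.$$
By \eqref{R}, $|e^{kR(w)}-1|\le Ck\delta w^2(1+w^2)^{k/4}$. Dropping the last two factors therefore changes the integral by at most
$$C\Lambda\int_\mr(k\delta w^2+s)(1+w^2)^{-k/4}\dd w\le C\Lambda\delta k^{-1/2}.$$
Extending the remaining integral from $|w|\le\theta_0/s$ to $\mr$ changes it by $O(\Lambda s/k)$. The result is $\kappa_n(k)$, because $(2\pi)^{-1}\int_\mr(1+\ii w)^{-k-1}e^{\ii kw}\dd w=k^ke^{-k}/k!$ by the inversion formula for the gamma density.

{\it The range $|\theta|>\theta_0$.} Put $\chi(\theta):=\ph(s+\ii\theta)/\ph(s)$ and $m:=\lfloor k/2\rfloor$. Then $|\chi|^{2m}$ is the characteristic function of a symmetric random variable $\Upsilon$. By \eqref{R}, $|\chi(\theta)|\le(1+w^2)^{-1/4}$ for $|\theta|\le\theta_0$. The function $h(\theta):=(1-|\theta|/\theta_0)^+$ has a nonnegative Fourier transform $\hat h$. So, for every $x\in\mr$,
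$$\int_\mr|\chi(\theta)|^{2m}h(\theta-x)\dd\theta=\me\hat h(\Upsilon)\cos(x\Upsilon)\le\me\hat h(\Upsilon)\le\int_{-\theta_0}^{\theta_0}|\chi(\theta)|^{2m}\dd\theta\le Csk^{-1/2}.$$
Hence the integral of $|\chi|^k$ over any interval of length $\theta_0$ is at most $Csk^{-1/2}$. The contribution of this range to \eqref{inv} is at most $C\Lambda\int_{|\theta|>\theta_0}|\chi(\theta)|^k\theta^{-2}\dd\theta\le C\Lambda sk^{-1/2}$. Since $\kappa_n(k)\asymp\Lambda k^{-1/2}$, the first formula follows.

For the second, \eqref{incr} gives $V_k(x+y)-V_k(x)\le C(1+y)V_{k-1}(x+y)$ for $y\ge0$. As $\me\rho_k(n)=V_k(t)$ and $\me K_n(k)=\me V_k(\En)$, Lemma \ref{llt} yields
$$|\me K_n(k)-\me\rho_k(n)|\le C\me\big[(1+|\En-t|)V_{k-1}(\max(\En,t))\big]\le\frac{C\Lambda}{k^{1/2}\ph(s)}=O(s)\,\me K_n(k).$$

Both formulas hold along arbitrary sequences, hence uniformly for $k/j_n$ in compact subsets of $(0,\infty)$. The centering in \eqref{clt} may be changed by a relative amount $o((j_n/t)^{1/2})$. It remains to note that $\delta(s)=o(s^{1/2})$ if $\me\xi^2<\infty$ and $\mmp\{\eta>x\}=o(x^{-1/2})$.
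\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The convergence in probability follows from Theorems \ref{main} and \ref{mean}. With $x:=k/t$, the substitution $s=xw$ gives
$$\kappa_n(k)=\frac{t^k}{k!\,\mu^k}\exp\Big(k\min_{w>0}\big(w-1-\log w+\psi(xw)\big)\Big),$$
and the minimizer $s_k/x$ tends to $1$. The moment assumptions ensure that $\psi$ has $r-1$ continuous derivatives on $[0,\infty)$. Replacing $\psi$ with its Taylor polynomial of degree $r-2$ changes the minimum over $w\in[1/2,2]$ by $O(x^{r-1})$. By the implicit function theorem, the new minimum is an analytic function of $x$ near zero. It vanishes at zero and, for $r\ge3$, has derivative $\psi'(0)=\me\xi^\ast-\me\eta$ there. Its Taylor expansion gives \eqref{expan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{stable}(a) with $\alpha=2$ shows that (ii) implies (i). Assume (i). We may suppose that $\xi$ is unbounded, as otherwise (ii) is trivial. Then the support of $\eta$ accumulates at $0$, so that (II) holds and Lemma \ref{late} applies. Throughout, $s\to0$ along an arbitrary sequence, and we suppress $s$ in the notation.

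Separating the first box of the first level from the others, we see that $Y=Y(s)$ satisfies
\begin{equation}\label{perp}
Y\overset{\rm d}{=}Q+AY',\qquad A:=e^{-s\xi},\quad Q:=Q_0Y'',\quad Q_0:=e^{-s\eta}/\ph(s),
\end{equation}
where $Y'$, $Y''$ are copies of $Y$, and $(\xi,\eta)$, $Y'$, $Y''$ are independent. Put $q:=1-\me A\to0$. Then $\me Y=1$ and $\me Q=q$, and $Q_0\le2q$ for small $s$. Computing variances in \eqref{perp} gives
$$(1-\me A^2-\me Q_0^2)\Var Y=\me(Q_0+A-1)^2.$$
The right-hand side is positive, because $Q_0+A$ is close to $1/\ph(s)<1$ when $\xi$ is large. As $1-\me A^2\ge q$, we obtain for small $s$
\begin{equation}\label{varY}
0<\Var Y\le8q+2\me(1-A)^2/q\le3.
\end{equation}

\noindent{\sc Step 1: $Y(s)$ is asymptotically normal.} No atom of $Y$ has mass $p>1/2$. Indeed, $p<1$ by \eqref{varY}, and conditioning on $(\xi,\eta)$ in \eqref{perp} and using the Cauchy--Schwarz inequality would give $p\le\sum_y\mmp\{Y=y\}^2\le p^2+(1-p)^2<p$.

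Let $s^{(i)}$ be the $i$th term of our sequence. By the preceding paragraph there is $\eps_i>0$ such that $Y(s^{(i)})$ lies in any given interval of length $\eps_i$ with probability at most $2/3$. By Lemma \ref{late}, there are increasing $k_i$ and $n_i$ such that
$$\mmp\{|K_{n_i}(k_i)/\me K_{n_i}(k_i)-Y(s^{(i)})|>\eps_i/i\}\le1/i,\qquad\frac{k_i}{\log n_i}\le\frac{2\ph(s^{(i)})}{|\ph'(s^{(i)})|}.$$
The last bound tends to $0$, since $\log\ph$ is convex and $\ph(0+)=\infty$. Apply (i) with $j_n:=k_i$ for $n_i\le n<n_{i+1}$. We obtain $a_i>0$ and $b_i$ such that $(K_{n_i}(k_i)/\me K_{n_i}(k_i)-b_i)/a_i$ is asymptotically standard normal. The choice of $\eps_i$ forces $\liminf a_i/\eps_i>0$. Dropping the index $i$, we conclude that $Z:=(Y-b)/a$ is asymptotically standard normal.

Since $Y\ge0$, we have $b/a\to\infty$, so $Y/b\to1$ in probability. As $Y$ has mean $1$ and is bounded in $L^2$, it follows that $b\to1$ and $a\to0$.

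\smallskip\noindent{\sc Step 2: the products of the factors $A$ are asymptotically deterministic.} Let $(A_i,Q_i)$ be independent copies of $(A,Q)$ and put $w_i:=A_1\cdots A_{i-1}$. Iterating \eqref{perp},
\begin{equation}\label{iter}
Y\overset{\rm d}{=}\sum_{i=1}^mw_iQ_i+w_{m+1}Y',
\end{equation}
with $Y'$ independent of these pairs. Take $\eps\in(0,1)$, $h>0$ and $m=\lfloor h/q\rfloor$. If $\min_{i\le m}A_i<1-\eps$, $\sum_{i\le m}Q_i\le\eps/2$ and $Y'\le1+\eps/4$, then the right-hand side of \eqref{iter} is at most $1-\eps/4$. Since $Y\to1$ in probability and $\me Q^2\le Cq^2$,
$$\limsup\mmp\Big\{\min_{i\le m}A_i<1-\eps\Big\}\le\limsup\mmp\Big\{\sum_{i\le m}Q_i>\eps/2\Big\}\le Ch^2/\eps^2.$$
The left-hand side equals $1-\exp(-h\limsup\mmp\{A<1-\eps\}/q)$. Letting $h\to0$ we get $\mmp\{1-A>\eps\}=o(q)$, and hence $\me(1-A)^2=o(q)$.

This has two consequences. First, $\Var Y\to0$ by \eqref{varY}, so $\me(Q-q)^2=o(q^2)$. Second, if $mq\to h\ge0$, then $\me w_{m+1}\to e^{-h}$ and $\me w_{m+1}^2\to e^{-2h}$, so $w_{m+1}\to e^{-h}$ in probability.

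\smallskip\noindent{\sc Step 3: passage to independent summands.} Put
$$J_i:=\frac{Q_i-b(1-A_i)}{a},\qquad R_m:=\sum_{i=1}^mw_iJ_i.$$
Then \eqref{iter} reads $Z\overset{\rm d}{=}R_m+w_{m+1}Z'$, where $Z'$ is a copy of $Z$ independent of $R_m$. If $mq\to h\ge0$, Step 2 and division of characteristic functions show that $R_m$ is asymptotically centered normal with variance $1-e^{-2h}$. In particular, $J_1\to0$ in probability.

Further, $(R_{m+i}-R_m)_{i\ge0}$ is the product of $w_{m+1}\le1$ and a copy of $(R_i)_{i\ge0}$ that is independent of the first $m$ pairs. So the finite-dimensional distributions of $(R_{\lfloor y/q\rfloor})_{y\in[0,1]}$ converge to those of $2^{1/2}\int_0^ye^{-x}\dd B(x)$. The same property yields Ottaviani's inequality
$$\mmp\Big\{\max_{i\le m}|R_i|>2\eps\Big\}\min_{i\le m}\mmp\{|R_i|\le\eps\}\le\mmp\{|R_m|>\eps\}.$$
For $mq\to h$, the upper limit of the first factor is therefore $o(h)$ as $h\to0$. This bound applies to the increments over any block of $m$ steps. By \cite[Theorem 15.5]{Bill}, the convergence holds in the Skorokhod space, with a continuous limit. Now sum $J_i=(R_i-R_{i-1})/w_i$ by parts. The monotone functions $y\mapsto1/w_{\lfloor y/q\rfloor+1}$ converge to $e^y$ uniformly on $[0,1]$ in probability, and we obtain
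\begin{equation}\label{sumJ}
\sum_{i\le1/q}J_i~\overset{\rm d}{\longrightarrow}~2^{1/2}B(1).
\end{equation}

\noindent{\sc Step 4: the tail of $\xi$.} We use the normal convergence criterion \cite[\S26]{GK} in the following form. Let $J\to0$ in probability, and let the sum of $\lfloor1/q\rfloor$ independent copies of $J$, minus suitable constants, converge in distribution to $2^{1/2}B(1)$. Then $\mmp\{|J|>\eps\}=o(q)$ for all $\eps>0$, and $\Var(J\1_{\{|J|\le1\}})\sim2q$. If the constants are zero, then also $\me J\1_{\{|J|\le1\}}=o(q)$.

By \eqref{sumJ} and the criterion, $J_1/q^{1/2}$ is tight. On the other hand, $q/s\to\mu$, so $aJ_1/q$ converges in distribution to $1-\xi/\mu$ (to $1$ if $\mu=\infty$), which is not a.s.\ zero. Thus $q=O(a^2)$. It follows that $\sum_{i\le1/q}(Q_i-q)/a$ has variance $o(q)/a^2\to0$. Hence \eqref{sumJ} remains true, after subtracting constants, with $J_i$ replaced by $(1-A_i)/a$. These variables have mean $q/a\to0$, so the criterion applies to them. Put $x:=a/s$. We have $(1-A)/a\le\xi/x$, and $\xi>\eps x$ implies $(1-A)/a>\eps/2$ for small $a$. Therefore
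\begin{equation}\label{tail}
\mmp\{\xi>x/2\}=o(q)\quad\text{and}\quad\me\min(\xi/x,1)^2\ge q\quad\text{eventually}.
\end{equation}

Finally, let $y\to\infty$ along any sequence, and determine $s\to0$ by the equation $q=\me\min(\xi/y,1)^2$. Considering the events $\{\xi\le y\}$, $\{y<\xi\le x/2\}$ and $\{\xi>x/2\}$, we infer from \eqref{tail} that
$$q\le\me\min(\xi/x,1)^2\le(y/x)^2q+q/4+o(q).$$
So $x\le2y$ eventually, and $\mmp\{\xi>y\}\le\mmp\{\xi>x/2\}=o(q)$. In other words, $y^2\mmp\{\xi>y\}=o(\me\min(\xi,y)^2)$, which is equivalent to (ii).
\end{proof}

\end{document}
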